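# The curvature of complete maximal submanifolds of pseudo-hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriani and Trebeschi proposed that complete maximal spacelike $p$-submanifolds of $\mathbb H^{p,q}$ are nonpositively curved. We prove this for the Ricci curvature, in every dimension and codimension, and classify the equality case in terms of convex cones. We disprove it for the sectional curvature, for all $p\ge3$ and $q\ge1$. The counterexamples admit cocompact actions of Anosov groups.

## 1. Introduction

Let $E=\mathbb R^{p,q+1}$ carry a form $\langle\,,\rangle$ with $p$ positive and $q+1$ negative directions, and let
$$\mathbb H^{p,q}=\{x\in E:\langle x,x\rangle=-1\}.$$
A *complete maximal submanifold* is a connected spacelike $p$-dimensional submanifold $M\subset\mathbb H^{p,q}$ with zero mean curvature and complete induced metric $g$.

Seppi, Smith and Toulisse [SST] classified these submanifolds by their asymptotic boundaries. They also showed that an $\mathbb H^{p,q}$-convex cocompact group with boundary $S^{p-1}$ acts cocompactly on exactly one of them. Thus $g$ is a canonical metric attached to such a group.

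### Previous results

- Ishihara [I] proved $|\mathrm{II}|^2\le pq$.
- For $p=2$, the curvature is nonpositive. This is due to Q.-M. Cheng and, independently, to Labourie and Toulisse [LT]; see [MT].
- Moriani and Trebeschi [MT] proved $\mathrm{Scal}\le0$ for all $p,q$, with a uniformly negative bound when $M$ is Gromov hyperbolic. For $q=1$ they proved $\mathrm{Ric}\le0$, with equality in some direction only for $\mathbb H^1\times\mathbb H^{p-1}$.
- The sectional curvature is negative near infinity if the asymptotic boundary is sufficiently regular [SST]. For $q=1$, it is negative everywhere if the convex hull is sufficiently thin [T].

In the introduction of [MT], Moriani and Trebeschi put forward the claim that all complete maximal submanifolds are nonpositively curved. They single out negativity of the sectional curvature for Anosov groups as the case of interest in higher Teichmüller theory. To my knowledge, the sign of the Ricci curvature was open for $p\ge3$, $q\ge2$, and the sign of the sectional curvature was open for $p\ge3$, $q\ge1$. We settle both.

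### New results

**Theorem A.** *Every complete maximal submanifold of $\mathbb H^{p,q}$ has $\mathrm{Ric}\le0$. Equivalently, $\sum_i|\mathrm{II}(v,e_i)|^2\le p-1$ for every unit tangent vector $v$ and orthonormal basis $(e_i)$.*

The equality case involves two constructions.

*Products.* Let $M_i\subset\mathbb H^{p_i,q_i}\subset E_i$ be complete maximal, and put $p=\sum p_i$. Then
$$M_1\star\dots\star M_k=\Big\{\big(\sqrt{p_1/p}\;x_1,\dots,\sqrt{p_k/p}\;x_k\big):x_i\in M_i\Big\}\subset\bigoplus E_i$$
is complete maximal.

*Cones.* Let $\Omega$ be an open convex cone in an $n$-dimensional vector space $V$. Assume it is *proper*, meaning that it contains no line. By a theorem of Cheng and Yau (see [F, Theorem 1.3 and Corollary 1.1]), there is a unique smooth convex function $\psi$ on $\Omega$ such that $\det D^2\psi=e^{2\psi}$ and the metric $D^2\psi$ is complete. It satisfies $\psi(ty)=\psi(y)-n\log t$.

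Give $V\oplus V^*$ the quadratic form $(y,\eta)\mapsto\eta(y)$, and set
$$M_\Omega=\{(y,\tfrac1n d\psi_y):y\in\Omega\}\subset\mathbb H^{n,n-1}.$$
We check in §4.1 that $M_\Omega$ is complete maximal. Closely related constructions appear in [F, R] and in work of Hildebrand cited there. A cone is *indecomposable* if it is not a product of cones of lower dimension.

**Theorem B.** *On a complete maximal submanifold $M$, the kernel of $\mathrm{Ric}$ is a parallel distribution of constant rank $d$. After possibly discarding a negative definite summand of $E$ orthogonal to $M$,*
$$M=M_0\star M_{\Omega_1}\star\dots\star M_{\Omega_d}.$$
*Here the $\Omega_i$ are indecomposable proper convex cones, and $M_0$ is either absent or has $\mathrm{Ric}<0$ everywhere. Conversely, on every such product the kernel of $\mathrm{Ric}$ has rank exactly $d$.*

Thus in higher codimension the equality case contains infinite-dimensional families, whereas for $q=1$ it is a single hypersurface.

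**Corollary.** *Let $p\ge2$. If $M$ is $\delta$-hyperbolic, then $\mathrm{Ric}\le-c\,g$ for some $c=c(\delta,p,q)>0$. In particular, the canonical metric of every $\mathbb H^{p,q}$-convex cocompact group with boundary $S^{p-1}$ has negative Ricci curvature.*

By Theorem A, the Jacobi operator $R(\cdot,v)v$ on $v^\perp$ has at most $p-2$ positive eigenvalues. This number is attained.

**Theorem C.** *For every $p\ge3$ and $q\ge1$ there is a complete maximal submanifold $M\subset\mathbb H^{p,q}$ such that:*

1. *for some unit vector $v$, the operator $R(\cdot,v)v$ has $p-2$ positive eigenvalues;*
2. *a Gromov hyperbolic group $\Gamma<O(p,q+1)$ acts freely, properly and cocompactly on $M$.*

So the sectional curvature can be positive, as can every $k$-th intermediate Ricci curvature with $k<p-1$. By Beyrer and Kassel [BK], a group as in (2) is $\mathbb H^{p,q}$-convex cocompact, and hence Anosov.

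### Method

Theorems A and B use the method by which Luo, Sun and Yin [LSY] characterized the Calabi torus among minimal Legendrian submanifolds. One keeps Simons' identity uncontracted and evaluates it at a maximum over the unit tangent bundle. One then propagates equality by the strong maximum principle until a product appears.

Here we maximize the pullback metric of the Gauss map of $M\subset E$. Including the position vector in the normal bundle turns the quartic terms into a sum of squares.

Calabi [C2] used a maximum principle of this kind to prove $\mathrm{Ric}\le0$ for complete hyperbolic affine spheres. His theorem is equivalent to the case $M=M_\Omega$ of Theorem A. Our treatment of the kernel of $\mathrm{Ric}$ follows Hamilton's strong maximum principle for tensors.

Theorem C starts from a periodic example, where unique continuation forces positive curvature. We approximate it by bending Gromov–Thurston manifolds [GT] in anti-de Sitter space. This bending construction is due to Monclair, Schlenker and Tholozan [MST]; we prove the case we need.

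## 2. Simons' identity

Let $M$ be complete maximal, with position vector $x$. Fix an orthogonal splitting $E=E^+\oplus E^-$ into positive and negative definite subspaces. The projection $M\to E^+$ is a local diffeomorphism that does not decrease lengths. By completeness it is a covering, hence a diffeomorphism. So $M$ is the graph of a map $u:E^+\to E^-$ with $\|du\|<1$. In particular $M\cong\mathbb R^p$, and
$$\langle x-x',x-x'\rangle>0\qquad\text{for distinct }x,x'\in M.\tag{1}$$

Write $E=T_x\oplus N_x$ for the tangent and normal spaces of $M$ **in $E$**, so that $x\in N_x$. Let $s_x$ be $+1$ on $T_x$ and $-1$ on $N_x$. Then $(a,b)=\langle s_xa,b\rangle$ is positive definite. On endomorphisms we use $(A,A')=\frac12\operatorname{tr}(A^*A')$. All norms refer to these positive inner products.

Decompose the flat connection of $E$ as $D=\nabla+\Phi$, where $\nabla$ preserves $T$ and $N$, and each $\Phi_X$ exchanges them. The endomorphism $\Phi_X$ is skew for $\langle\,,\rangle$ and self-adjoint for $(\,,)$. For tangent $Y$,
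$$\Phi_XY=B(X,Y)=\mathrm{II}(X,Y)+g(X,Y)\,x,$$
where $B$ is the second fundamental form in $E$. Maximality means $\Delta x=\operatorname{tr}B=px$.

Flatness of $D$ gives the Gauss, Ricci and Codazzi equations:
$$R^\nabla(X,Y)=-[\Phi_X,\Phi_Y],\qquad(\nabla_X\Phi)_Y=(\nabla_Y\Phi)_X.\tag{2}$$
Tracing the tangential part gives $\mathrm{Ric}(X,X)=\sum_i|B(X,e_i)|^2-(B(X,X),px)$. Hence
$$(\Phi_X,\Phi_Y)=\mathrm{Ric}(X,Y)+p\,g(X,Y).\tag{3}$$
For unit $v$ this reads $\mathrm{Ric}(v,v)=\sum_i|\mathrm{II}(v,e_i)|^2-(p-1)$. In particular $\mathrm{Ric}\ge-(p-1)g$.

**Lemma 1.** *For every tangent vector $v$,*
$$\tfrac12(\Delta\mathrm{Ric})(v,v)=\sum_i|(\nabla_{e_i}\Phi)_v|^2+\sum_i\big|[\Phi_{e_i},\Phi_v]\big|^2+|\mathrm{Ric}\,v|^2+p\,\mathrm{Ric}(v,v).\tag{4}$$

*Proof.* By Codazzi, $\sum_i(\nabla_{e_i}B)(e_i,Y)=\nabla_Y(px)=0$, because $D_Yx=Y$ is tangent. Hence $\sum_i(\nabla_{e_i}\Phi)_{e_i}=0$. This is the Ruh–Vilms harmonicity of the Gauss map. Using (2) and commuting derivatives,
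$$
\begin{aligned}
(\Delta\Phi)_v=\sum_i(\nabla^2_{e_i,v}\Phi)_{e_i}
&=\sum_i\Big([R^\nabla(e_i,v),\Phi_{e_i}]-\Phi_{R(e_i,v)e_i}\Big)\\
&=\sum_i[\Phi_{e_i},[\Phi_{e_i},\Phi_v]]+\Phi_{\mathrm{Ric}\,v}.
\end{aligned}
$$
Differentiating (3) twice gives
$$\tfrac12(\Delta\mathrm{Ric})(v,v)=\sum_i|(\nabla_{e_i}\Phi)_v|^2+((\Delta\Phi)_v,\Phi_v).$$
Since $\Phi_{e_i}$ is self-adjoint, so is $[\Phi_{e_i},\cdot\,]$. This yields the second sum in (4). Finally, (3) gives $(\Phi_{\mathrm{Ric}\,v},\Phi_v)=|\mathrm{Ric}\,v|^2+p\,\mathrm{Ric}(v,v)$. ∎

We use Lemma 1 as follows. Extend $v\in T_yM$ to a local field $\tilde v$ by parallel transport along geodesics from $y$. Then $|\tilde v|$ is constant, and
$$\Delta\big(\mathrm{Ric}(\tilde v,\tilde v)\big)(y)=(\Delta\mathrm{Ric})(v,v).\tag{5}$$

## 3. Proof of Theorem A

Suppose $\mathrm{Ric}(v_0,v_0)>0$ for a unit vector $v_0$ at a point $o$. Let $r$ be the distance from $o$, fix $a>0$, and put $w=a^2-r^2$.

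On the unit tangent bundle over the closed ball $\bar B(o,a)$, the function $w^2\,\mathrm{Ric}(v,v)$ attains a positive maximum at some $(y,v)$ with $r(y)<a$. Put $f=\mathrm{Ric}(\tilde v,\tilde v)$. Then $w^2f$ has a local maximum at $y$. By (4) and (5), $\Delta f\ge2f^2$ at $y$.

By Calabi's barrier argument [C1], we may compute as if $r^2$ were smooth at $y$. Since $\mathrm{Ric}\ge-(p-1)g$, Laplacian comparison gives
$$\Delta r^2\le2+2(p-1)\,r\coth r\le2p(1+a).$$
At $y$ we have $\nabla f/f=-2\nabla w/w$. Therefore
$$0\ge\Delta\log(w^2f)=\frac{\Delta f}{f}-\frac{6|\nabla w|^2}{w^2}+\frac{2\Delta w}{w}\ge2f-\frac{24a^2}{w^2}-\frac{4p(1+a)}{w}.$$
It follows that
$$a^4\,\mathrm{Ric}(v_0,v_0)\le(w^2f)(y)\le12a^2+2p(1+a)a^2.$$
This is false for large $a$. ∎

## 4. The equality case

### 4.1. The cone examples

On $V\oplus V^*$ put $J(y,\eta)=(y,-\eta)$. Let $F$ be a smooth function on an open subset of $V$ with $D^2F>0$.

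The graph $x(y)=(y,dF_y)$ has tangent vectors $(v,D^2Fv)$ and induced metric $D^2F$. Its normal vectors are $(v,-D^2Fv)$, so $N=JT$. The Christoffel symbols are $\Gamma_{ij}^k=\frac12F^{kl}F_{ijl}$, and $\Delta x$ is normal. Hence
$$\Delta x=(\zeta,-D^2F\zeta),\qquad\text{where }\ D^2F\zeta=-\tfrac12\,d\log\det D^2F.$$

Suppose that the graph lies in $\mathbb H^{n,n-1}$. Then $dF_y(y)=-1$, and differentiation gives
$$D^2F\,y=-dF.\tag{6}$$
Therefore
$$\Delta x=nx\iff\log\det D^2F-2nF\ \text{ is locally constant}.\tag{7}$$

Taking $F=\psi/n$ shows that $M_\Omega$ is complete maximal. The unit field $Jx$ is tangent, and $D_Y(Jx)=JY$ is normal. So $Jx$ is parallel and lies in $\ker\mathrm{Ric}$.

**Lemma 2.** *Let $M\subset\mathbb H^{n,n-1}\subset V\oplus V^*$ be complete maximal, with $JT_x=N_x$ at every point. Then $M=M_\Omega$ for a proper open convex cone $\Omega$.*

*Proof.* The subspace $V^*$ is isotropic. Since $M$ is spacelike and satisfies (1), it projects diffeomorphically onto a simply connected open set $\Omega\subset V$. So $M$ is the graph of a 1-form on $\Omega$. The condition $JT\perp T$ says that this form is closed; write it as $dF$. The metric $D^2F$ is complete.

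The unit tangent field $Jx$ is complete, and its flow is $(y,\eta)\mapsto(e^ty,e^{-t}\eta)$. So $\Omega$ is a cone. By (7), $\psi=nF+c$ solves $\det D^2\psi=e^{2\psi}$ for a suitable constant $c$. It remains to show that $\Omega$ is convex and proper.

For $X=(v,D^2Fv)$ we have $\langle B(X,X),JX\rangle=\frac12D^3F(v,v,v)$. Theorem A and (3) give $|B(X,X)|\le\sqrt n\,|X|^2$. Hence, along any segment in $\Omega$, the function $\varphi(t)=F(y+tv)$ satisfies
$$|\varphi'''|\le2\sqrt n\,(\varphi'')^{3/2}.$$
That is, $(\varphi'')^{-1/2}$ is $\sqrt n$-Lipschitz.

Suppose the segment first leaves $\Omega$ at $t=1$. Completeness gives $\int_0^1\sqrt{\varphi''}\,dt=\infty$, so $(\varphi'')^{-1/2}\to0$ as $t\to1$. Thus $\varphi''\ge1/(n(1-t)^2)$, and
$$\varphi(t)\to+\infty\quad\text{as }t\to1.\tag{8}$$

Fix $y_0\in\Omega$. The set of $y\in\Omega$ with $[y_0,y]\subset\Omega$ is open. It is also closed in $\Omega$. Indeed, if $y_k\to y\in\Omega$ and $[y_0,y_k]\subset\Omega$, then convexity bounds $F$ from above on these segments, uniformly in $k$. By (8), the segment $[y_0,y]$ cannot leave $\Omega$. So $\Omega$ is convex.

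By (6), $dF$ has norm 1 for the metric $D^2F$. Thus $(\varphi')^2\le\varphi''$, so $e^{-\varphi}$ is concave. On a whole line, a positive concave function is constant, which contradicts $\varphi''>0$. So $\Omega$ is proper. Uniqueness of the Cheng–Yau solution finishes the proof. ∎

### 4.2. Proof of Theorem B

**Step 1: constant rank.** Put $P=-\mathrm{Ric}\ge0$. Let $\mu_k$ be the sum of the $k$ smallest eigenvalues of $P$.

At any point $y$, choose corresponding orthonormal eigenvectors $v_1,\dots,v_k$. The function $f=\sum_jP(\tilde v_j,\tilde v_j)$ satisfies $f\ge\mu_k$, with equality at $y$. By (4) and (5), $\Delta f(y)\le2p\,\mu_k(y)$.

So the nonnegative continuous function $\mu_k$ satisfies $(\Delta-2p)\mu_k\le0$ in the barrier sense. By the strong maximum principle [C1], it is either everywhere positive or identically zero. Hence $\mathcal K=\ker P$ is a smooth bundle of constant rank $d$.

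**Step 2: the kernel gives constant endomorphisms of $E$.** Let $X$ be a local section of $\mathcal K$. Differentiating $PX=0$ gives $(\nabla_{e_i}P)X=-P\nabla_{e_i}X$. Pairing $\Delta(PX)=0$ with $X$ then gives
$$(\Delta P)(X,X)=2\sum_iP(\nabla_{e_i}X,\nabla_{e_i}X).$$
Comparing with (4), we obtain
$$\sum_iP(\nabla_{e_i}X,\nabla_{e_i}X)+\sum_i|(\nabla_{e_i}\Phi)_X|^2+\sum_i\big|[\Phi_{e_i},\Phi_X]\big|^2=0.$$
Every term is nonnegative, so every term vanishes. In particular $\mathcal K$ is parallel.

By (2), $R(X,\cdot)=0$. By pair symmetry, $R(\cdot,\cdot)X=0$. As $M$ is simply connected, $\mathcal K$ is spanned by $d$ global parallel fields. For such a field $X$,
$$D_Y(\Phi_X)=(\nabla_Y\Phi)_X+[\Phi_Y,\Phi_X]=0.$$
So $\Phi_X$ is a constant endomorphism of $E$.

Since $\Phi_Xx=X$, these endomorphisms form a $d$-dimensional space $\mathfrak a$. They commute with one another and anticommute with every $s_x$. They are self-adjoint for a positive inner product, so they are simultaneously diagonalizable over $\mathbb R$.

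**Step 3: splitting.** Let $E_\alpha$, for $\alpha\in\mathfrak a^*$, be the weight spaces. Each $s_x$ exchanges $E_\alpha$ and $E_{-\alpha}$. Since $\mathfrak a$ is skew for $\langle\,,\rangle$, we have $\langle E_\alpha,E_\beta\rangle=0$ unless $\alpha+\beta=0$.

Let $\pm\alpha_1,\dots,\pm\alpha_k$ be the nonzero weights. They span $\mathfrak a^*$, so $k\ge d$. The orthogonal decomposition
$$E=W_0\oplus W_1\oplus\dots\oplus W_k,\qquad W_0=E_0,\quad W_i=E_{\alpha_i}\oplus E_{-\alpha_i},$$
is preserved by every $s_x$. Thus $T_x=\bigoplus_i(T_x\cap W_i)$, and likewise for $N_x$.

Write $M$ as the graph of $u:T_o\to N_o$ for a fixed $o\in M$. Then $du$ is block diagonal everywhere. So $M$ is a product of complete spacelike graphs $M_i'\subset W_i$, of dimensions $p_i$.

The component $x_i$ of $x$ in $W_i$ is normal, so $\langle x_i,x_i\rangle$ is constant. From $\Delta x_i=px_i$ we get
$$0=\tfrac12\Delta\langle x_i,x_i\rangle=p_i+p\langle x_i,x_i\rangle.$$
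If $p_0=0$, then $W_0$ is negative definite and $x_0=0$, and we discard this summand. For the remaining indices, $M_i=\sqrt{p/p_i}\,M_i'$ is complete maximal, and $M$ is the $\star$-product of the $M_i$.

For $i\ge1$, identify $W_i$ with $V\oplus V^*$, where $V=E_{\alpha_i}$. The corresponding $J$ anticommutes with $s_x$, so it exchanges the tangent and normal spaces of $M_i$. By Lemma 2, $M_i=M_{\Omega_i}$.

Each of these $k$ factors contributes at least one dimension to $\mathcal K$, and $k\ge d$. Hence $k=d$, each factor contributes exactly one dimension, and $M_0$ has $\mathrm{Ric}<0$.

**Step 4: indecomposability.** It remains to show that $\ker\mathrm{Ric}$ has rank one on $M_\Omega$ exactly when $\Omega$ is indecomposable.

If $\Omega=\Omega'\times\Omega''$, uniqueness gives $\psi_\Omega=\psi_{\Omega'}+\psi_{\Omega''}$. So $M_\Omega=M_{\Omega'}\star M_{\Omega''}$, and the rank is at least two.

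Conversely, suppose the rank is $d\ge2$, and apply Step 3 to $M_\Omega$. For the parallel field $X=Jx$ and tangent $Y$, we have $\Phi_XY=D_YX=JY$. Both $\Phi_X$ and $J$ are skew and exchange $T$ and $N$, so $J=\Phi_X\in\mathfrak a$.

Thus $W_0=0$, and each $W_i$ equals $(W_i\cap V)\oplus(W_i\cap V^*)$. Both summands are nonzero because $W_i$ is nondegenerate. Projecting $\prod M_i'$ to $V$ exhibits $\Omega$ as a product of $d$ cones. ∎

### 4.3. Proof of the Corollary

The group $O(p,q+1)$ acts cocompactly on the space of pointed complete maximal submanifolds, with the topology of smooth convergence on compact sets [SST, §5].

If the Corollary failed, a sequence of $\delta$-hyperbolic examples would therefore converge to a complete maximal $M$ on which $\mathrm{Ric}$ has a null vector. The four-point condition passes to the limit, so $M$ is Gromov hyperbolic.

By Step 2 and de Rham's theorem, $M$ is isometric to $\mathbb R\times M'$. The factor $M'$ is complete, contractible and of positive dimension, so it contains a ray. Hence $M$ contains an isometric copy of a Euclidean half-plane, a contradiction. ∎

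## 5. Proof of Theorem C

Since $\mathbb H^{p,1}$ is totally geodesic in $\mathbb H^{p,q}$, we may take $q=1$.

### 5.1. Asymptotic boundaries

Write points of $\mathbb H^{p,1}\subset\mathbb R^p\oplus\mathbb C$ as $(u,\sqrt{1+|u|^2}\,e^{i\phi})$. Identify $\mathbb R^p$ with an open hemisphere by $u\mapsto(u,1)/\sqrt{1+|u|^2}$.

An *achronal graph* is the graph of a 1-Lipschitz map $\mathbb R^p\to\mathbb C$ that lies in $\mathbb H^{p,1}$. The inequality $\langle x-x',x-x'\rangle\ge0$ reads $\cos(\phi-\phi')\ge\cos d_{S^p}(u,u')$. So an achronal graph is given by a 1-Lipschitz function $\phi$ on the hemisphere. Its extension to the equator describes the *boundary* of the graph, which is the set of limiting null rays.

Call the graph $\Lambda$ of a 1-Lipschitz function $S^{p-1}\to\mathbb R$ *admissible* if the function has oscillation less than $\pi$. We use the following result, stated in the quadric model.

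**Theorem** [SST, Theorem A]. *Every admissible $\Lambda$ is the boundary of a unique complete maximal hypersurface $M(\Lambda)$. If admissible $\Lambda_j$ converge uniformly to an admissible $\Lambda$, then $M(\Lambda_j)\to M(\Lambda)$ smoothly on compact sets.*

Property (1) of Theorem C is open under this convergence.

### 5.2. Polyhedral hypersurfaces

Write $E=\mathbb R^{p-2,1}\oplus\mathbb R^{2,1}$. On the first summand use coordinates $y=(y_0,y')$, with form $-y_0^2+|y'|^2$. On the second use $(\tau,a,z)$, with form $-\tau^2+a^2+z^2$.

Let $\ell>0$ satisfy $\cosh\ell=2$. For an integer $n\ge1$, define unit spacelike vectors in $\mathbb R^{2,1}$ by
$$w_j^\pm=(\cosh j\ell,\ \sinh j\ell,\ \pm\sqrt2),\qquad c^\pm=(\sinh n\ell,\ \pm\cosh n\ell,\ 0).$$
Consider the cyclic list of $m=4n+4$ vectors
$$c^+,\ w_n^+,\dots,w_{-n}^+,\ c^-,\ w_{-n}^-,\dots,w_n^-.$$
Consecutive vectors are orthogonal. Their projections to the $(a,z)$-plane turn monotonically once around the origin. So the $m$ spacelike quadrants spanned by consecutive vectors form the graph of a piecewise linear 1-Lipschitz function $\tau_n(a,z)\ge0$. Put
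$$\Sigma_n=\{(y,\tau_n(a,z),a,z)\in\mathbb H^{p,1}:y_0>0\}.$$

This is a union of $m$ right-angled wedges of totally geodesic copies of $\mathbb H^p$, arranged cyclically around the axis $\mathbb H^{p-2}$. It is a continuous graph over the variables $(y',a,z)$ with finitely many spacelike pieces, so it is an achronal graph. Since $y_0,\tau_n\ge0$, the function $\phi=\arg(y_0+i\tau)$ takes values in $[0,\pi/2]$. Hence the boundary $\Lambda_n$ is admissible.

As $n\to\infty$, the functions $\tau_n$ converge locally uniformly to a function $\tau_\infty$. Its graph is the closure of the union of the quadrants spanned by $w_j^\pm,w_{j+1}^\pm$, for $j\in\mathbb Z$. The $\Lambda_n$ converge uniformly to the admissible sphere $\Lambda_\infty$ of null rays with $\tau=\tau_\infty(a,z)$ and $y_0\ge0$.

Let $b_s$ be the boost of parameter $s$ in the $(\tau,a)$-plane. Then $\Lambda_\infty$ is invariant under:

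- the time-orientation-preserving group $O^+(p-2,1)$;
- the reflection $z\mapsto-z$;
- the boost $b_\ell$.

It is **not** invariant under all $b_s$. Indeed, the slice $z=\sqrt2$ of the graph of $\tau_\infty$ is a polygonal line, whereas the orbit of $w_0^+$ under the boosts is a hyperbola.

### 5.3. A periodic example

**Lemma 3.** *The hypersurface $M=M(\Lambda_\infty)$ has property (1).*

*Proof.* By uniqueness, $M$ has all the symmetries of $\Lambda_\infty$.

Suppose a boost $b$ of parameter $t\ne0$ in a Lorentzian plane $\Pi$ preserves $M$. It fixes no point $x\in M$, since it would otherwise preserve the positive inner product $(\,,)$ at $x$. By (1),
$$0<\langle bx-x,bx-x\rangle=2(1-\cosh t)\langle x_\Pi,x_\Pi\rangle.$$
So the component $x_\Pi$ is timelike.

Apply this to the $(\tau,a)$-plane, and to a Lorentzian plane of $\mathbb R^{p-2,1}$ containing $y$. Such a plane exists because $p\ge3$. It follows that $(\tau,a)$ and $y$ are timelike at every point of $M$. By connectedness and the form of $\Lambda_\infty$, we have $\tau>0$ and $y_0>0$ on $M$.

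Thus $M$ lies in the region with coordinates
$$y=\cosh r\,\sin\theta\cdot\eta,\qquad(\tau,a)=\cosh r\,\cos\theta\,(\cosh s,\sinh s),\qquad z=\sinh r,$$
where $\eta\in\mathbb H^{p-2}$, $r,s\in\mathbb R$ and $0<\theta<\pi/2$. The ambient metric is
$$dr^2+\cosh^2r\,\big(-d\theta^2+\cos^2\theta\,ds^2+\sin^2\theta\,g_{\mathbb H^{p-2}}\big).$$

The projection of $M$ to the variables $(r,s,\eta)$ does not decrease lengths, if the target carries the metric $dr^2+\cosh^2r\,(ds^2+g_{\mathbb H^{p-2}})$. By completeness it is a covering, hence a diffeomorphism.

By symmetry, $M$ is therefore the graph of a function $\theta(r,s)$ that is even in $r$ and $\ell$-periodic in $s$. This function solves an analytic quasilinear elliptic equation, so it is real analytic.

We claim that $\theta(0,\cdot)$ is not constant. Suppose it were. Since $\theta_r(0,\cdot)=0$, every translate $\theta(r,s+t)$ would solve the same equation with the same Cauchy data on $r=0$. By ellipticity the equation can be solved for $\theta_{rr}$, so these data determine the Taylor series along $r=0$. Analyticity would give $\theta(r,s+t)=\theta(r,s)$ everywhere. Then $M$, and hence $\Lambda_\infty$, would be invariant under every $b_t$. This is false.

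The set $M\cap\{r=0\}$ is the fixed set of an isometry, so it is totally geodesic in $M$. Its metric is the warped product
$$d\sigma^2+f(\sigma)^2g_{\mathbb H^{p-2}},\qquad d\sigma^2=(\cos^2\theta-\theta_s^2)\,ds^2,\quad f=\sin\theta(0,s).$$
The function $f$ is positive, periodic and nonconstant, so $f''<0$ somewhere. For $v=\partial_\sigma$ and every $Z$ tangent to the factor $\mathbb H^{p-2}$,
$$R(Z,v)v=-\frac{f''}{f}\,Z.$$
This gives $p-2$ positive eigenvalues wherever $f''<0$. ∎

By continuity, $M(\Lambda_n)$ has property (1) for large $n$. **Fix such an $n$.**

### 5.4. Closed manifolds modelled on $\Sigma_n$

Label the wedges of $\Sigma_n$ cyclically by $\mathbb Z/m$, and give $\Sigma_n$ its path metric.

**Lemma 4.** *For every $L>0$ there is a closed connected piecewise hyperbolic $p$-manifold $Y$, divided into pieces labelled by $\mathbb Z/m$, such that:*

- *$Y$ is locally isometric to $\Sigma_n$ by label-preserving maps;*
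- *some ball of radius $L$ in $Y$ is isometric in this way to the ball of radius $L$ about an axis point of $\Sigma_n$;*
- *$\pi_1Y$ is Gromov hyperbolic.*

*Proof.* Consider the standard cocompact lattice in $\mathrm{Isom}(\mathbb H^p)$ defined by the form $x_1^2+\dots+x_p^2-\sqrt2\,x_0^2$ over $\mathbb Z[\sqrt2]$. It contains the reflections $\sigma_1,\sigma_2$ in the coordinates $x_1,x_2$. Let $o$ be a common fixed point.

By Selberg's lemma and residual finiteness, there is a torsion-free normal subgroup of finite index whose quotient $X$ contains $B(o,L)$ as an embedded ball. The $\sigma_i$ descend to distinct commuting isometric involutions of $X$.

Let $H_i$ be the union of the codimension-one components of the fixed set of $\sigma_i$. It is a closed embedded totally geodesic hypersurface, and it meets $B(o,L)$ exactly in $\{x_i=0\}$. At any point of $H_1\cap H_2$, the differentials of $\sigma_1$ and $\sigma_2$ are distinct commuting reflections. So $H_1$ and $H_2$ meet orthogonally.

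Pass to a finite cover on which the classes in $H^1(X;\mathbb Z/2)$ dual to $H_1$ and $H_2$ vanish. Replace the $H_i$ by their preimages, and lift the ball. For each $i$, the components of $X\setminus H_i$ can now be given signs that change across $H_i$. The four sign patterns divide $X$ into closed regions $Q_0,\dots,Q_3$, numbered cyclically around $H_1\cap H_2$.

For $j\in\mathbb Z/m$, let $Y_j$ be a copy of $Q_{j\bmod4}$. Glue $Y_j$ to $Y_{j+1}$ along the common face of the corresponding regions. The result is an $(n+1)$-fold cover of $X$ branched along $H_1\cap H_2$. Let $Y$ be the component containing the point over $o$.

The first two properties hold by construction. The cone angle along the totally geodesic branch locus is $2\pi(n+1)$. So $Y$ is locally CAT($-1$), and $\pi_1Y$ is Gromov hyperbolic. ∎

### 5.5. Developing into anti-de Sitter space

A germ of a label-preserving isometry of $\Sigma_n$ extends to a time-orientation-preserving element of $O(p,2)$. There are three cases.

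- At an interior point of a wedge, extend the isometry of that copy of $\mathbb H^p$.
- At an interior point of a wall between two wedges, extend the induced isometry of $\mathbb H^{p-1}$.
- At an axis point, extend the induced isometry of $\mathbb H^{p-2}$.

In each case we extend by the identity on the orthogonal complement of the linear span. The extension is unique, because a time-orientation-preserving isometry that fixes an open piece of a spacelike hyperplane pointwise is the identity.

The usual monodromy argument now gives a representation $\rho:\pi_1Y\to O(p,2)$ and an equivariant map
$$\mathrm{dev}:\widetilde Y\to\mathbb H^{p,1}.$$
Locally, $\mathrm{dev}$ is a chart into $\Sigma_n$ followed by an element of $O(p,2)$. Normalize it to agree with the chart of Lemma 4 on a lift of the ball of radius $L$, centred at an axis point independent of $L$.

Let $\pi:E\to\mathbb R^p$ be the projection. Every isometric image of $\Sigma_n$ satisfies $\langle x-x',x-x'\rangle\ge0$. So $\pi\circ\mathrm{dev}$ is locally injective, and it is a local homeomorphism by invariance of domain. It does not decrease lengths, since $|\pi v|^2\ge\langle v,v\rangle$. As $\widetilde Y$ is complete, this map is a covering of $\mathbb R^p$, hence a homeomorphism.

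Consequently $\mathrm{dev}$ is a homeomorphism onto the graph $\Sigma^L$ of a map $\mathbb R^p\to\mathbb C$. This map is locally 1-Lipschitz, hence 1-Lipschitz, so $\Sigma^L$ is an achronal graph.

The group $\pi_1Y$ acts freely and properly on $\Sigma^L\cong\mathbb R^p$. So $\rho$ is faithful, and $\Gamma=\rho(\pi_1Y)$ is discrete and torsion-free.

The graphs $\Sigma^L$ and $\Sigma_n$ share a ball of radius $L$, and these balls exhaust $\Sigma_n$ as $L\to\infty$. Their defining functions $\phi$ are all 1-Lipschitz. Hence those of $\Sigma^L$ converge to that of $\Sigma_n$ uniformly on the closed hemisphere. So the boundaries $\Lambda^L$ converge uniformly to $\Lambda_n$, and they are admissible for large $L$.

By the theorem quoted in §5.1, $M=M(\Lambda^L)$ has property (1) for large $L$. By uniqueness, $M$ is $\Gamma$-invariant.

The Gauss map $x\mapsto T_x$ sends $M$ equivariantly to the Riemannian symmetric space of $O(p,2)$. Since $\Gamma$ is discrete and torsion-free, it therefore acts properly and freely on $M\cong\mathbb R^p$.

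The manifolds $M/\Gamma$ and $Y$ are aspherical with the same fundamental group. Thus
$$H_p(M/\Gamma;\mathbb Z/2)\cong H_p(Y;\mathbb Z/2)\ne0,$$
and $M/\Gamma$ is compact. This proves property (2), and Theorem C. ∎
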